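\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\vs}{\varsigma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dt}{\widetilde{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Multi-parameter singular Radon transforms:\\ the $L^p$ theory for general sets of scales}
\author{Claude}
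\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the operators
\[
f\mapsto \psi(x)\int f(\gamma_t(x))K(t)\,dt,
\]
where $\gamma$ is $C^\infty$, $\gamma_0(x)\equiv x$, and $K$ is a singular kernel whose dyadic scales lie in a set $\sA\subseteq[0,1]^\nu$. Street proved $L^2$ boundedness for every $\sA$ closed under coordinatewise maximum, imposing conditions on $\gamma$ only at the scales in $\sA$. Stein and Street proved $L^p$ boundedness when $\sA$ is of product or flag type. We remove this restriction. Under the hypotheses of the $L^2$ theorem, the operator and the associated maximal operator are bounded on $L^p$ for all $1<p<\infty$. Both statements can fail when $\sA$ is not closed under maximum.
\end{abstract}

\section{Introduction}
Our aim is to prove $L^p$ estimates for multi-parameter singular Radon transforms in the full generality of the $L^2$ theory of Street \cite{I}. The operators are
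\begin{equation}\label{EqIntro}
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt .
\end{equation}
Here $\psi$ is a cutoff function, and $\gamma_t$ is a smooth family of local diffeomorphisms of $\R^n$, indexed by small $t\in\R^N$, with $\gamma_0$ the identity. The space $\R^N$ carries $\nu$-parameter dilations $t\mapsto\delta t$, and $K$ is a sum of bumps whose scales $\delta$ lie in a given set $\sA\subseteq[0,1]^\nu$. We also treat the maximal operator
\[
\sM f(x)=\sup_{\delta\in\sA}|\psi(x)|\int_{|t|<a}|f(\gamma_{\delta t}(x))|\,dt .
\]

For $\nu=1$ the theory is due to Christ, Nagel, Stein, and Wainger \cite{CNSW}. Street \cite{I} proved that $T$ is bounded on $L^2$ whenever $\sA$ is closed under the coordinatewise maximum $\vee$ and $\gamma$ satisfies certain conditions uniformly for $\delta\in\sA$. A smaller set $\sA$ thus admits more surfaces $\gamma$. Stein and Street \cite{II} proved the $L^p$ boundedness of $T$ and $\sM$ for the sets
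\[
\sA_{\mu_0}=\{\delta\in[0,1]^\nu:\delta_{\mu_0}\le\delta_{\mu_0+1}\le\dots\le\delta_\nu\}.
\]
They explain in \cite[Section 14]{II} that their method covers some variants of these sets, but depends on choices that are unavailable for many others. We show that no restriction is needed.

\begin{rmk}
Real analytic $\gamma$ are studied in \cite{III}. For such $\gamma$, with all scales allowed, Zhang \cite{Z} showed that the conditions of \cite{II} are necessary. For convolution operators, see Ricci and Stein \cite{RS}, and Nagel, Ricci, Stein, and Wainger \cite{NRSW}, whose kernels are sums over certain cones of scales. We know of no earlier $L^p$ theorem for \eqref{EqIntro} with general $\sA$.
\end{rmk}

\subsection{Informal statement of the main results}
A vector field $W_\gamma(t,x)$ is attached to $\gamma$. Call a Taylor coefficient of $W_\gamma$ pure if the corresponding monomial in $t$ is dilated by just one parameter. The hypothesis is that, uniformly for $\delta\in\sA$, finitely many rescaled pure coefficients generate a finitely generated involutive module that contains $W_\gamma(\delta t,\cdot)$.

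\begin{thm}
If $\sA$ is closed under $\vee$ and this hypothesis holds, then $T$ is bounded on $L^p$ for $1<p<\infty$, and $\sM$ is bounded on $L^p$ for $1<p\le\infty$.
\end{thm}

Theorems \ref{ThmT} and \ref{ThmM} are the precise versions. They apply, for instance, to every set defined by inequalities $\delta_\mu\le\Psi(\delta)$ with $\Psi$ nondecreasing in each variable. They also apply to sets with arbitrarily large gaps.

\begin{rmk}
In \cite{II} each parameter has its own Carnot--Carath\'eodory geometry, and the corresponding Littlewood--Paley operators almost commute. The hypothesis for general $\sA$ provides neither fact, since it says nothing about the scales outside $\sA$. We use three arguments instead.
\begin{itemize}
\item M\"obius inversion on the set of scales, with an induction on the number of parameters that vary, gives an $L^2$ maximal estimate (Section \ref{SecL2}).
\item That estimate loses only a power of $s$ when $t$ is confined to a cube of side $2^{-s}$. A reverse H\"older inequality then gives every $p>1$ (Section \ref{SecMax}).
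\item For $T$ we decompose along one vector field at a time. The order and the lower thresholds depend on the scale, and are chosen so that each commutation we need takes place where long commutators are negligible (Section \ref{SecSq}).
\end{itemize}
The geometry and the estimate at a single scale are due to Street \cite{CC,I}. The concluding square function argument follows \cite{II} and \cite{NSW}. The second item is modeled on the logarithmic bound for shifted maximal functions \cite[Chapter II]{St}.
\end{rmk}

\section{Kernels}
Fix nonzero $e_1,\dots,e_N\in[0,\infty)^\nu$ and put $\delta t=(\delta^{e_1}t_1,\dots,\delta^{e_N}t_N)$. We take $0\in\N$. For $j\in\N^\nu$ let
\[
\vs^{(2^j)}(t)=2^{j\cdot(e_1+\dots+e_N)}\vs(2^jt).
\]
For $S\subseteq\{1,\dots,\nu\}$, let $t_S$ consist of those $t_k$ with $e_k^\mu\neq0$ for some $\mu\in S$. On integer vectors, $|\cdot|$ is the maximum norm, and $\le$ and $\wedge$ are taken coordinatewise. A \emph{semilattice} is a set of such vectors that is closed under $\wedge$.

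\begin{defn}
Let $\Lambda\subseteq\N^\nu$ be a semilattice. The class $\mathcal K(a,\Lambda)$ consists of the sums $K=\sum_{j\in\Lambda}\vs_j^{(2^j)}$, where $\{\vs_j\}$ is bounded in $C_0^\infty(B^N(a))$ and, for some $c_0\in(0,1]$,
\begin{equation}\label{EqCancel}
\int\vs_j\,dt_S=0,\qquad S=\{\mu:j_\mu-i_\mu\ge c_0|j-i|\},
\end{equation}
whenever $i,j\in\Lambda$, $i\le j$, and $i\ne j$.
\end{defn}

Taking $i=\min\Lambda$ shows that the sum converges in the sense of distributions.

\begin{rmk}
In \cite[Section 4]{I}, cancellation is required for each $\mu$ in which $j$ can be lowered, and it is taken in the group of parameters that must then drop by a comparable or larger amount. Choosing $\mu$ with $j_\mu-i_\mu=|j-i|$ gives \eqref{EqCancel}.

A kernel of \cite{II} is a finite sum of kernels of our type. Indeed, split its index set according to which of the equalities $j_\mu=0$ and $j_\mu=j_{\mu-1}$ (the latter for $\mu>\mu_0$) hold. Each part is a semilattice. Within a part, $\vs_j$ has mean zero in $t_{\{\mu\}}$ for the least $\mu$ with $j_\mu-i_\mu=|j-i|$.
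\end{rmk}

\section{Surfaces}\label{SecSurf}
The hypotheses in this section are those of \cite{I}; see also \cite[Sections 3 and 4]{II}. Let $K_0\Subset\Omega'\Subset\Omega''\Subset\Omega\subseteq\R^n$, with $K_0$ compact and the other sets open. Let $\gamma:B^N(\rho_0)\times\Omega''\to\Omega$ be $C^\infty$, with $\gamma_0(x)\equiv x$. For any such family $\Gamma$ put
\[
W_\Gamma(t,x)=\frac{d}{d\epsilon}\Big|_{\epsilon=1}\Gamma_{\epsilon t}\circ\Gamma_t^{-1}(x).
\]
For a list $Z=(Z_1,\dots,Z_q)$ of smooth vector fields, $B_Z(x)$ is the set of points reached from $x$ in unit time by paths with velocity $\sum a_k(\tau)Z_k$, where $\|a\|_{L^\infty}<1$.

\begin{defn}
The list $Z$ is \emph{involutive} if there is $\xi>0$ such that, for each $x\in K_0$, the paths defining $B_{\xi Z}(x)$ stay in $\Omega'$, and on this ball each bracket of two members of $Z$ has the form $\sum c_kZ_k$. The derivatives $Z^\alpha c_k$ of each order must be continuous and bounded independently of $x$.

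Such a list \emph{controls} $\Gamma$ if, for some $\xi>0$, we have $W_\Gamma(t,\cdot)=\sum c_k(t,\cdot)Z_k$ on $\{|t|<\xi\}\times B_{\xi Z}(x)$, with the same requirement on all $Z^\alpha\partial_t^{\alpha'} c_k$.
\end{defn}

Write $W_\gamma\sim\sum t^\alpha X_\alpha$ and give $X_\alpha$ the degree $\sum_k\alpha_ke_k$. It is \emph{pure} if this degree has exactly one nonzero component. Degrees add under brackets.

\begin{defn}
Hypothesis $H(\sA)$ holds if there are pure coefficients $X_1,\dots,X_r$, and iterated commutators $X_{r+1},\dots,X_q$ of these, with degrees $d_1,\dots,d_q$, such that the list $\delta X=(\delta^{d_k}X_k)_{k\le q}$ is involutive and controls $\gamma_{\delta t}$, uniformly for $\delta\in\sA$.
\end{defn}

\section{Statement of Results}
Let $\sA\subseteq[0,1]^\nu$ be \textbf{any set closed under $\vee$}, and assume $H(\sA)$. A \emph{cutoff} is a $C_0^\infty$ function supported in the interior of $K_0$.

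\begin{thm}\label{ThmT}
There is $a>0$ with the following property. Let $\Lambda\subseteq\{j\in\N^\nu:2^{-j}\in\sA\}$ be a semilattice and $K\in\mathcal K(a,\Lambda)$. Let $\psi_1,\psi_2$ be cutoffs and $\kappa$ a $C^\infty$ function. Then
\[
Tf(x)=\psi_1(x)\int f(\gamma_t(x))\,\psi_2(\gamma_t(x))\,\kappa(t,x)K(t)\,dt
\]
defines a bounded operator on $L^p(\R^n)$ for all $1<p<\infty$.
\end{thm}

\begin{thm}\label{ThmM}
There is $a>0$ such that, for all cutoffs $\psi_1,\psi_2$, the operator
\[
\sM f(x)=\sup_{\delta\in\sA}|\psi_1(x)|\int_{|t|<a}|(\psi_2f)(\gamma_{\delta t}(x))|\,dt
\]
is bounded on $L^p(\R^n)$ for all $1<p\le\infty$.
\end{thm}

The case $\sA=\sA_{\mu_0}$ gives the main theorems of \cite{II}. Section \ref{SecEx} shows that closure under $\vee$ cannot be omitted from either statement.

\section{Basic Notation}\label{SecNot}
It is enough to work with a finite semilattice $\Lambda\subset\N^\nu$ for which $H(2^{-\Lambda})$ holds, provided our bounds depend on $\Lambda$ only through the constants in that hypothesis. For $T$, truncate the sum to $|j|\le J$.

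For $\sM$, first split $\sA$ according to the set of vanishing coordinates. Each part is closed under $\vee$. It gives a problem of the same kind with fewer parameters, once we discard the variables $t_k$ and fields $X_k$ that are dilated to zero. So we may assume $\sA\subseteq(0,1]^\nu$. The vectors $j=\lfloor-\log_2\delta\rfloor$, $\delta\in\sA$, form a semilattice. Since $\delta_\mu\le 2^{-j_\mu}<2\delta_\mu$, the hypothesis persists at $2^{-j}$, and the average at scale $\delta$ is at most a constant times the one at scale $2^{-j}$. Now truncate again.

We fix such a $\Lambda$. We modify $X_1,\dots,X_r$ away from $\overline{\Omega'}$ so that all the $X_k$ are compactly supported on $\R^n$. For $l\le r$, let $\mu(l)$ be the index of the nonzero component of $d_l$, and $\omega_l$ its value. For $j\in\N^\nu$ put
\[
\bar j=(j_{\mu(1)},\dots,j_{\mu(r)})\in\N^r .
\]
We write $\one=(1,\dots,1)$, $2^{-\infty}=0$, and $0\cdot\infty=0$. Unlabeled operator norms are on $L^2$. The constants $C$ and $\epsilon>0$ may change from line to line.

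\section{Carnot--Carath\'eodory geometry}
We use the following results of Street; see \cite[Section 4]{CC}, \cite[Section 12]{I}, and the summary in \cite[Section 7]{II}. All constants are uniform when the hypotheses are.

\begin{thm}[Street]\label{ThmCC}
Let $Z$ be involutive, $x\in K_0$, and $n_0=\dim\operatorname{span}Z(x)$. There is an injective immersion $\Phi$ of a ball about $0$ in $\R^{n_0}$, of fixed radius, with $\Phi(0)=x$, under which the $Z_k$ pull back to fields $Y_k$ that are uniformly smooth and uniformly spanning. For each small $c>0$ there is $\xi'>0$ with $B_{\xi'Z}(x)\subseteq\Phi(B^{n_0}(c))$. The list $Z$ controls $\Gamma$ if and only if the maps $\Phi^{-1}\circ\Gamma_t\circ\Phi(v)$ are defined and uniformly smooth for small $(t,v)$.
\end{thm}

In particular the flows $e^{tZ_k}$ are controlled. Control is preserved by composition, by inversion, and by multiplying the coordinates of $t$ by numbers or new variables in $[-1,1]$.

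We also need involutivity at certain scales outside $\Lambda$.

\begin{defn}
A vector $m\in\N^r$ is \emph{$\eta$-good} if for each $l\le r$ there is $i\in\Lambda$, depending on $l$, with
\[
\bar i\le m,\qquad m_l-\bar i_l\ge\eta\,|m-\bar i| .
\]
\end{defn}

\begin{lemma}\label{LemGood}
Given $\eta>0$, there is $L$ such that the list $Z(m)$ of all iterated commutators of length at most $L$ of the fields $2^{-m_l\omega_l}X_l$, $l\le r$, is involutive, uniformly for $\eta$-good $m$.
\end{lemma}
\begin{proof}
Let $L_0$ be the greatest length of a commutator among $X_1,\dots,X_q$. Take $L\ge L_0$, so that rescaled copies $Z_1,\dots,Z_q$ of these belong to $Z(m)$. By the Jacobi identity it suffices to expand a commutator $Z_w$ whose length lies in $(L,2L]$. Some generator $l$ occurs in it more than $L/r$ times. Take the corresponding $i\in\Lambda$ and put $D=|m-\bar i|$.

Use the involutivity of $2^{-i}X$ repeatedly. On the balls of that list, every commutator of length at most $2L$ of its generators equals $\sum_{k\le q}c_k2^{-i\cdot d_k}X_k$, where all derivatives of the $c_k$ along $2^{-i}X$ are bounded. As $m\ge\bar i$, the members of $Z(m)$ have such expansions too. Hence these balls contain $B_{\xi Z(m)}(x)$ for small $\xi$, and the $c_k$ have bounded derivatives along $Z(m)$. Finally $Z_w=\sum\lambda_kc_kZ_k$, with constants
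\[
0<\lambda_k\le2^{-\eta D(\min\omega_l)L/r+D(\max\omega_l)L_0}.
\]
These are at most $1$ if $L$ is large.
\end{proof}

For $m=\bar j$ with $j\in\Lambda$, the same expansions show that $Z(m)$ controls $\gamma_{2^{-j}t}$. Since $\bar j+s\one$ is $1$-good, we may enlarge $X_1,\dots,X_q$ and assume that
\begin{equation}\label{EqShift}
2^{-j-s\one}X\ \text{ is involutive, uniformly for } j\in\Lambda,\ s\in\N .
\end{equation}

\section{Auxiliary operators}
Put $\theta_u=e^{u_qX_q}\circ\dots\circ e^{u_1X_1}$, with dilations $(\delta u)_k=\delta^{d_k}u_k$. Let $\Gamma$ be $\gamma$, or $\theta$, or one of the flows $e^{tX_l}$, $l\le r$, with the dilation $\delta^{d_l}t$. A \emph{factor} of \emph{level} $\ell\in(\N\cup\{\infty\})^\nu$ is an operator
\begin{equation}\label{EqFactor}
f\mapsto\psi(x)\int(\psi'f)(\Gamma_{2^{-\ell}t}(x))\,\kappa(2^{-\ell}t,x)\,\vs(t)\,dt,
\end{equation}
where $\psi,\psi'$ are cutoffs, $\kappa$ is smooth, and $\vs\in C_0^\infty(\{|t|<a\})$. For the flow of $X_l$ only $\ell_{\mu(l)}$ matters, and we call this number the level.

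The factor has \emph{roughness} $s\ge1$ if $\|\vs\|_{L^1}\lesssim1$ and $\|\vs\|_{C^m}\lesssim_m2^{C(m)s}$ for all $m$. Factors are then bounded on every $L^p$, uniformly in $s$. A change of variables gives the following rule.
\begin{equation}\label{EqLower}
\text{The level of a factor of roughness $s$ may be lowered by up to $s$ in each coordinate.}
\end{equation}
This increases $C(m)$ by an amount depending only on $m$ and the dilations.

Fix $0\le\phi\in C_0^\infty(\R)$ with small support and $\int\phi=1$. Define
\[
P_\ell f(x)=\int f(\theta_{2^{-\ell}u}(x))\prod_k\phi(u_k)\,du,\qquad
E^l_kf(x)=\int f(e^{2^{-k\omega_l}tX_l}x)\phi(t)\,dt .
\]
Every product to which we apply Lemma \ref{LemWord} has bounded length and contains a cutoff. If $\phi$ has small enough support, a fixed larger cutoff can be inserted on both sides of each $P_\ell$ and $E_k^l$ without changing the product. So we count these operators as factors.

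Let $\fM=\fM_1\cdots\fM_q$, where
\[
\fM_kf(x)=\sup_{0<\tau\le1}\frac1{2\tau}\int_{-\tau}^\tau|f(e^{tX_k}x)|\,dt .
\]
The flows have Jacobians bounded above and below for bounded times. By Calder\'on's transference argument \cite{C}, $\fM$ is bounded on $L^p$ for $p>1$. Clearly $|P_\ell f|\lesssim\fM f$ for every $\ell$.

\section{Preliminary $L^2$ results}\label{SecL2}
\subsection{The estimate at a single scale}
The next result is \cite[Theorem 14.5]{I}; see \cite[Section 10.1]{II}.

\begin{thm}[Street]\label{ThmStreet}
Let $Z$ be involutive and consist of iterated commutators of $Z_1,\dots,Z_r$. Let $F_1,\dots,F_L$ have the form \eqref{EqFactor} with $\ell=0$, each with its own family $\Gamma$ controlled by $Z$. Suppose that each of $Z_1,\dots,Z_r$ is a Taylor coefficient, of bounded order, of one of the fields $W_\Gamma$. Let $R^\zeta$, $0\le\zeta\le1$, have the same form, with a smooth amplitude $\kappa(t,\zeta,x)$ and a family $\Gamma_{t,\zeta}$ that is controlled as a function of $(t,\zeta)$. If $a$ is small, then
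\[
\|F_1\cdots F_L(R^\zeta-R^0)\|\lesssim\zeta^\epsilon .
\]
The number $a$ does not depend on the cutoffs, amplitudes, or functions $\vs$. All constants are uniform when the hypotheses hold uniformly and these functions range over bounded sets.
\end{thm}

Adjoints of such operators have the same form, with $\Gamma_t^{-1}$ in place of $\Gamma_t$. Moreover, for some $m$ the bound can be taken to be $m\zeta^{1/m}\prod\|\vs\|_{C^m}$. Otherwise, for each $m$ there would be a counterexample with all $\|\vs\|_{C^m}=1$. These functions would form a bounded subset of $C^\infty$, contradicting the uniformity.

\begin{defn}
A \emph{word with base} $h\in\N^\nu$ is a product of boundedly many factors and adjoints of factors, all of level at least $h$, with the following property. For each $l\le r$, some factor built from $\gamma$, $\theta$, or $e^{tX_l}$ has $\ell_{\mu(l)}=h_{\mu(l)}$.

A \emph{difference with gap} $g$ is a difference of two such words that agree except for one coordinate $\ell_\mu$ of the level of one factor, both values being at least $h_\mu+g$.
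\end{defn}

If only flows occur, we also use as base the vector $m\in\N^r$ whose $l$th entry is the least level of an $X_l$ factor, and we measure gaps from $m$. Note that $\Id-E^l_k$ is a difference between the levels $\infty$ and $k$. So is, up to sign, a flow factor of level $k$ with $\int\vs=0$ and $\kappa=1$.

\begin{lemma}\label{LemWord}
Let $V$ be a difference with gap $g$.
\begin{enumerate}
\item[(a)] If its base lies in $\Lambda$ and its factors have roughness $s$, then $\|V\|\lesssim2^{C_1s-\epsilon_0g}$. Consequently $\|V\|\lesssim2^{-\epsilon_0g/s}$.
\item[(b)] If only flows of roughness $1$ occur and the base is $\eta$-good, then $\|V\|\lesssim2^{-\epsilon g}$. Here the constants, and the required smallness of the supports, depend on $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $g\ge1$. By the triangle inequality, we may assume that one of the two levels is $\infty$. Passing to $V^*$ if necessary, we may assume that the factor that changes is not an adjoint. Take $Z=2^{-h}X$ in (a), and the list of Lemma \ref{LemGood} in (b). All the factors are controlled by $Z$.

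Let $c$ be the least positive entry of the $e_k$ and $d_k$, and put $\zeta=2^{-cg}$. Every variable dilated by the changing coordinate is shrunk, relative to the base, by a factor of at most $\zeta$. Thus $V=V_1(R^\zeta-R^0)V_2$ with $R^\zeta$ as in Theorem \ref{ThmStreet}, and
\[
\|V\|^3=\|VV^*V\|\lesssim\|VV^*V_1(R^\zeta-R^0)\| .
\]
Each of the four products in $VV^*$ contains, for every $l\le r$, an unstarred factor having $Z_l$ as a Taylor coefficient. This uses that $X_l$ is pure. Now apply Theorem \ref{ThmStreet} and the remark after it. The last claim in (a) follows from $\|V\|\lesssim1$ and $\min(1,x)\le x^{1/s}$.
\end{proof}

\subsection{Sums over a semilattice}
In the rest of this section only $\gamma$ and $\theta$ factors occur, all of roughness $s$. Fix $S\subseteq\{1,\dots,\nu\}$ and $b\in\N^{S^c}$. The coordinates in $S$ vary, and the others are frozen at $b$. For $\mathbf i=(i^1,\dots,i^R)\in(\N^S)^R$ put
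\[
h(\mathbf i)=(i^1\wedge\dots\wedge i^R,\,b)\in\N^\nu .
\]

A \emph{pattern} is a product of factors and adjoints in which only the levels depend on $\mathbf i$. Each level has the form
\[
\ell_\mu=u+\min_{t\in I}i^t_\mu\quad(\mu\in S),\qquad\ell_\mu=u+b_\mu\quad(\mu\notin S).
\]
The \emph{offset} $u\in\N\cup\{\infty\}$ and the nonempty set $I$ depend only on the factor and on $\mu$. We require that the minimum of all the levels equal $h(\mathbf i)$ for every $\mathbf i$. A pattern is therefore a word with base $h(\mathbf i)$.

A \emph{symbol} $\Pi(\mathbf i)$ is a signed sum of patterns. It \emph{cancels in direction $\mu$ with gap $g\ge0$} if it is a sum of differences of two patterns that agree except for one $\mu$-offset, both values being at least $g$. It \emph{has gap $g$} if $g=0$ or if this holds for some $\mu$.

A \emph{weight} is a finitely supported function $c:\N^S\to\R$ whose tail sums $\hat c(k)=\sum_{i\ge k}c(i)$ satisfy $|\hat c|\le1$. An \emph{$S$-sum based at $b$} is an operator
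\[
U=\sum_{\mathbf i}c^1(i^1)\cdots c^R(i^R)\,\Pi(\mathbf i),
\]
where the $c^t$ are weights and $h(\mathbf i)\in\Lambda$ whenever the coefficient is nonzero.

Adjoints of $S$-sums are $S$-sums. Because $\Lambda$ is a semilattice, the product of $S$-sums based at $b$ and $b'$ is an $S$-sum based at $b\wedge b'$, and it inherits the gaps of both. If the first cancels in a direction $\mu\notin S$, the product also has gap $(b_\mu-b'_\mu)_+$.

Constants may depend on $R$ and on the number and lengths of the patterns. These stay bounded in terms of $\nu$ in our applications, so a single choice of $a$ suffices. We write $\beta$ for any quantity of the form $Cs^C2^{-\epsilon g/s}$.

\begin{prop}\label{PropSum}
An $S$-sum $U$ with gap $g$ satisfies $\|U\|\le\beta$.
\end{prop}
\begin{proof}
We use induction on $|S|$. The case $S=\emptyset$ is Lemma \ref{LemWord}(a).

\emph{Step 1: reduction to one index.} Fix $\mu\in S$ and put $y=\min_ti^t_\mu$. For $v\ge0$, obtain $\Pi^v(\mathbf i)$ from $\Pi(\mathbf i)$ by replacing each $i^t_\mu$ with $\min(i^t_\mu,y+v)$. Then $\Pi^0$ is a symbol with gap $g$. If $U^0$ is the corresponding sum, then
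\[
U-U^0=\sum_{v\ge0}\sum_yU_{y,v},\qquad
U_{y,v}=\sum_{\mathbf i:\ \min_ti^t_\mu=y}\ \prod_tc^t(i^t)\,(\Pi^{v+1}-\Pi^v)(\mathbf i).
\]
Split $U_{y,v}$ into at most $(v+2)^R$ pieces by fixing all the numbers $\min(i^t_\mu,y+v+1)$. In each piece, $i^t_\mu$ ranges over a point or a half-line, and the symbol does not depend on it. Summing $c^t$ over this range gives twice a weight on $\N^{S\setminus\{\mu\}}$. So each piece is $2^R$ times an $(S\setminus\{\mu\})$-sum based at $(b,y)$.

Each piece retains all the cancellations and gaps of $\Pi$. It also cancels in direction $\mu$ with gap $v$. To see this, pass from $\Pi^v$ to $\Pi^{v+1}$ one level at a time: only levels that are at least $y+v$ change, and the minimum remains $y$. By induction,
\[
\|U_{y,v}U_{y',v}^*\|+\|U_{y,v}^*U_{y',v}\|\lesssim(v+2)^{2R}s^C2^{-\epsilon\max(g,v,|y-y'|)/s}.
\]
Applying the Cotlar--Stein lemma in $y$ and summing over $v$ gives $\|U-U^0\|\le\beta$. Repeating this for every $\mu\in S$, we obtain
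\begin{equation}\label{EqCollapse}
\Big\|U-\sum_ic(i)\Pi_i\Big\|\le\beta,\qquad\Pi_i=\Pi(i,\dots,i),\qquad\hat c=\hat c^1\cdots\hat c^R .
\end{equation}
The formula for $\hat c$ holds because $\bigwedge_t i^t\ge k$ if and only if every $i^t\ge k$.

\emph{Step 2: sums with one index.} Let $J$ be the semilattice generated by the support of $c$, so that $J\times\{b\}\subseteq\Lambda$. For $\lambda:J\to[-1,1]$, M\"obius inversion gives a unique $c_\lambda$ supported in $J$ with $\hat c_\lambda=\lambda$ on $J$. At any other $k$, $\hat c_\lambda(k)$ is the value of $\lambda$ at the least element of $J$ above $k$, or $0$ if there is none. Hence $c_\lambda$ is a weight and $\hat c_\lambda\hat c_{\lambda'}=\hat c_{\lambda\lambda'}$. Put
\[
U(\lambda)=\sum_ic_\lambda(i)\Pi_i,\qquad\mathcal N=\max_\lambda\|U(\lambda)\|<\infty .
\]
It remains to show that $\mathcal N\le\beta$. Apply \eqref{EqCollapse} to the products $U(\lambda)U(\lambda')^*$ and $U(\lambda)U(\lambda')^*U(\lambda'')$. Up to errors of norm $\beta$, they depend only on $\lambda\lambda'$ and on $\lambda\lambda'\lambda''$, respectively.

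For $k\in J$ let $\Delta_k=U(1_{\{k\}})$. Since $\Pi_k=U(1_{\{i\le k\}})$, we get $\|\Delta_k\Delta_k^*-\Delta_k\Pi_k^*\|\le\beta$. Lemma \ref{LemWord}(a) gives $\|\Pi_k\|\le\beta$. Thus $\|\Delta_k\|^2\le\beta\|\Delta_k\|+\beta$, and so $\|\Delta_k\|\le\beta$.

By convexity, $\mathcal N$ is attained at some $\lambda$ with values $\pm1$. Let $\sigma,\tau$ be independent families of random signs on $J$. The product of $\lambda\sigma$, $\sigma\tau$, and $\tau$ is $\lambda=\lambda^3$, and
\[
\mathbb E\,U(\lambda\sigma)U(\sigma\tau)^*U(\tau)=\sum_k\lambda(k)\Delta_k\Delta_k^*\Delta_k .
\]
The operator $\sum\Delta_k\Delta_k^*=\mathbb E\,U(\sigma)U(\sigma)^*$ has norm at most $\mathcal N^2$, and so does $\sum\Delta_k^*\Delta_k$. Therefore
\[
\mathcal N^3=\|U(\lambda)U(\lambda)^*U(\lambda)\|\le\mathcal N^2\max_k\|\Delta_k\|+\beta .
\]
This gives $\mathcal N\le\beta$.
\end{proof}

\subsection{Suprema over a semilattice}
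A \emph{maximal $S$-sum based at $b$} is an operator
\[
\sU=\sum_{j\in J}1_{\Sigma_j}U_j,\qquad U_j=\sum_{i^2,\dots,i^R}c^2(i^2)\cdots c^R(i^R)\,\Pi(j,i^2,\dots,i^R).
\]
Here $J\subset\N^S$ is finite, the sets $\Sigma_j\subseteq\R^n$ are measurable and disjoint, and $h(j,i^2,\dots,i^R)\in\Lambda$ whenever $j\in J$ and the coefficient is nonzero. Allowing empty sets $\Sigma_j$, we may assume that $J$ is a semilattice.

\begin{prop}\label{PropMaxSum}
For finitely many $b\in\N^{S^c}$, let $\sU_b$ be a maximal $S$-sum based at $b$ that has gap $g$ and cancels in every direction outside $S$. Then
\begin{equation}\label{EqBessel}
\Big(\sum_b\|\sU_bf\|_2^2\Big)^{1/2}\le\beta\|f\|_2 .
\end{equation}
\end{prop}
\begin{proof}
First, \eqref{EqBessel} holds for ordinary $S$-sums $V_b$ with these properties. Indeed, Proposition \ref{PropSum} gives
\[
\|V_bV_{b'}^*\|\lesssim s^C2^{-\epsilon\max(g,|b-b'|)/s},
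\]
and Schur's test applies. This settles $S=\emptyset$, and we proceed by induction on $|S|$. Call two families \emph{equivalent} if their difference satisfies \eqref{EqBessel}.

We claim that $\sU_b$ is equivalent to $\sum1_{\Sigma_j}U_j^\flat$, where $U_j^\flat$ is obtained by replacing every $i^t$ in the symbol with $i^t\wedge j$. Fix $\mu\in S$. Now let $\Pi^v$ be obtained by replacing each $i^t_\mu$ with $\min(i^t_\mu,j_\mu+v)$, and expand $\Pi-\Pi^0=\sum_v(\Pi^{v+1}-\Pi^v)$. Sort the terms by $y=h(\mathbf i)_\mu$ and $w=j_\mu-y$. Then split them into at most $(v+w+2)^R$ pieces by fixing the numbers $\min(i^t_\mu-y,v+w+1)$.

As in Step 1, each piece is a bounded multiple of a maximal $(S\setminus\{\mu\})$-sum based at $(b,y)$. It cancels in every direction of $S^c\cup\{\mu\}$ and has gap $\max(g,v+w)$. For fixed $b,v,w$, different values of $y$ involve different values of $j_\mu$, and so give disjointly supported functions. By induction, the total error satisfies \eqref{EqBessel} with constant
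\[
C\sum_{v,w}(v+w+2)^Rs^C2^{-\epsilon\max(g,v+w)/s}\le\beta .
\]
Repeating this for every $\mu\in S$ proves the claim.

For $i\in\N^S$, write $P_i$ for the operator $P_\ell$ with $\ell=i$ on $S$ and $\ell=\infty$ on $S^c$. Let $c_1$ be the weight on $J$ given by $\lambda\equiv1$ in Step 2, and put $V_b=\sum_{i\in J}c_1(i)U_i$. We apply the claim to the two families
\[
\sum_j1_{\Sigma_j}P_{i^*}U_j\qquad\text{and}\qquad\sum_j1_{\Sigma_j}P_jV_b .
\]
In the first, $i^*$ is an extra index whose weight is a point mass lying above all of $J$. Both families are equivalent to $\sum1_{\Sigma_j}P_jU_j^\flat$. For the second, this is because the image of $c_1$ under $i\mapsto i\wedge j$ has tail sums $1_{\{k\le j\}}$, and so is the point mass at $j$.

The second family is dominated by $\fM V_bf$, so it satisfies \eqref{EqBessel}. Hence so does the first, uniformly in $i^*$. Letting all coordinates of $i^*$ tend to infinity, we have $P_{i^*}\to\Id$ strongly, and the proposition follows.
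\end{proof}

Taking $S=\{1,\dots,\nu\}$ and $R=1$, and linearizing the supremum, we obtain the form we shall use.

\begin{cor}\label{CorSup}
If $\Pi(j)$, $j\in\N^\nu$, is a symbol with roughness $s$ and gap $g$, then
\[
\Big\|\sup_{j\in\Lambda}|\Pi(j)f|\Big\|_2\lesssim s^C2^{-\epsilon g/s}\|f\|_2 .
\]
\end{cor}

\section{Square functions and the reproducing formula}\label{SecSq}
Write $T=\sum_{j\in\Lambda}T_j$, where $T_j$ is the $\gamma$ factor of level $j$ built from $\vs_j$.

For fixed $l$ the operators $E_k=E^l_k$ commute. Put $\Theta^l_k=3E_k^2-2E_k^3$ and, for $k\ge1$,
\[
D^l_k=E_k-E_{k-1},\qquad\Dt^l_k=3(E_k+E_{k-1})-2(E_k^2+E_kE_{k-1}+E_{k-1}^2).
\]
These are flow factors of level $k$ with fixed kernels. The kernels of $D^l_k$ and $\Dt^l_k$ have mean zero, and $\Dt^l_kD^l_k=\Theta^l_k-\Theta^l_{k-1}$. We transfer the Littlewood--Paley and Fefferman--Stein inequalities from $\R$ to the flow \cite{C,St}. For $1<p<\infty$, the maps
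\begin{equation}\label{EqLP}
f\mapsto(D^l_kf)_k,\qquad(f_k)\mapsto\sum_k\pm\Dt^l_kf_k,\qquad(f_\alpha)\mapsto(\Theta^l_{k_\alpha}f_\alpha)
\end{equation}
are then uniformly bounded between the appropriate spaces $L^p$ and $L^p(\ell^2)$, also for functions with values in a Hilbert space. The sums $\sum_k\pm\Dt^l_k$ are uniformly bounded on $L^2$.

Let $\eta\in(0,1/4)$ be a small number, to be chosen below. For $j\in\Lambda$ and $l\le r$ define the threshold
\begin{equation}\label{EqThreshold}
b_l=\min\big\{\bar i_l+\lceil\eta|j-i|\rceil:\ i\in\Lambda,\ i\le j\big\}.
\end{equation}
Let $i^l$ be a minimizer and put $\rho_l=|j-i^l|$. Then
\begin{equation}\label{EqRoom}
\bar j_l-\rho_l\le b_l\le\bar j_l,\qquad b_l-(\overline{i^l})_l\ge\eta\rho_l .
\end{equation}
We split the sum defining $T$ into $r!$ parts according to the order of the $\rho_l$, and treat one part. After relabeling, we consider only those $j$ with
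\[
\rho_1\le\rho_2\le\dots\le\rho_r .
\]
The semilattice $\Lambda$ itself is not changed.

Let $\sI_j$ be the set of $k\in\N^r$ such that, for each $l$, either $k_l=0$ or $k_l>b_l$. Put $D^l_0=\Id$ and $\Dt^l_0=\Theta^l_{b_l}$. Thus $\Dt^l_k$ has level $k^+=\max(k,b_l)$. Define
\[
D_k=D^r_{k_r}\cdots D^1_{k_1},\qquad\Dt_{j,k}=\Dt^1_{k_1}\cdots\Dt^r_{k_r}.
\]
The operator $D_k$ does not depend on $j$. Summing first in $k_r$, then in $k_{r-1}$, and so on, gives the reproducing formula
\begin{equation}\label{EqRepro}
\Id=\sum_{k\in\sI_j}\Dt_{j,k}D_k .
\end{equation}
By \eqref{EqLP}, it converges strongly and unconditionally.

Let $j^k\le j$ be the least $i\in\Lambda$ with $\bar i\ge k\wedge\bar j$, and put
\[
\sI_{j,s}=\big\{k\in\sI_j:\ \max(|(k-\bar j)_+|,\,|j-j^k|)=s\big\}.
\]
Given $k$ and $s$, there are at most $(s+1)^r$ possibilities for $k\wedge\bar j$, and each determines $j^k$. Hence
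\begin{equation}\label{EqOverlap}
\#\{j:k\in\sI_{j,s}\}\le(s+1)^{r+\nu}.
\end{equation}

\begin{prop}\label{PropRow}
If $\eta$ is small enough and $T'$ is $T_j$ or $T_j^*$, then
\[
\Big\|\sum_{k\in\sI_{j,s}}T'\Dt_{j,k}f_k\Big\|_2\lesssim2^{-\epsilon s}\Big(\sum_k\|f_k\|_2^2\Big)^{1/2}.
\]
\end{prop}
\begin{proof}
By \eqref{EqLP} we may assume that $s$ is large. The set $\sI_{j,s}$ is covered by $O(s^C)$ product sets of the following two kinds, with $\eta s\le v\le s$.
\begin{enumerate}
\item[(i)] $\{k\in\sI_j:k\le m,\ k_{l_*}=m_{l_*}\}$, where $m=\bar j+v\one$ and $l_*\le r$. In this case put $i=j$.
\item[(ii)] $\{k\in\sI_j:k\le m\}$, where $m=\bar i+\lceil\eta v\rceil\one$, $i\in\Lambda$, $i\le j$, and $|j-i|=v$.
\end{enumerate}
Indeed, if $|(k-\bar j)_+|\ge\eta s$ we are in case (i). Otherwise we are in case (ii) with $i=j^k$. In both cases $b_l\le m_l$, by \eqref{EqThreshold}.

Let $H_l=\sum\pm\Dt^l_k$, the sum being over the $l$th factor of the product set, and let $\sC_l=T'H_1\cdots H_l$. Each $H_l$ is bounded and has at most $v+\rho_l+1$ terms. The sum of $(T'\Dt_{j,k})(T'\Dt_{j,k})^*$ over the product set is the average of $\sC_r\sC_r^*$ over all signs. So it suffices to prove
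\[
\|\sC_r\|\lesssim2^{-\epsilon v}.
\]

Let $u=\lfloor\eta v/r\rfloor$ and define
\[
\text{(i)}\quad G_l=\Id-E^{l_*}_{m_{l_*}-(l_*-l)u}\quad(0\le l<l_*),\qquad
\text{(ii)}\quad G_l=\prod_{l'>l}E^{l'}_{m_{l'}+(r-l)u}\quad(0\le l\le r).
\]
In case (ii), $\sC_r=\sC_rG_r$. In case (i), estimating a convolution on $\R$ gives $\|E^{l_*}_{k-u}\Dt^{l_*}_k\|\lesssim2^{-\epsilon u}$ for $k=m_{l_*}$. Hence
\[
\|\sC_r\|\lesssim\|\sC_{l_*-1}G_{l_*-1}\|+2^{-\epsilon v}.
\]

\emph{Step 1: if $l\ge1$ and $\rho_l>\eta v$, then}
\begin{equation}\label{EqMove}
\|\sC_lG_l\|\lesssim\|\sC_{l-1}G_{l-1}\|+2^{-\epsilon v}.
\end{equation}
We must bound $\sC_{l-1}(\Id-G_{l-1})H_lG_l$. Let $C_2\ge1/\eta$ be a large integer and put
\[
Q=\prod_{l'\le r}E^{l'}_{\bar j_{l'}+C_2\rho_l}.
\]
The point $h=j\wedge i^1\wedge\dots\wedge i^{l-1}$ lies in $\Lambda$, and $|j-h|\le\rho_l$. By \eqref{EqLower} we may give $T'$ level $h$ and roughness $\rho_l$. Then $\sC_{l-1}(\Id-Q)$ is a sum of $O(\rho_l^r)$ differences with base $h$ and gap $C_2\rho_l$. By Lemma \ref{LemWord}(a), its norm is $O(2^{-\rho_l})$ if $C_2$ is large.

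Choose a cutoff $\psi$ with $\sC_{l-1}=\sC_{l-1}\psi$. It remains to bound $\sum_k\pm A_k$, where
\[
A_k=\psi Q(\Id-G_{l-1})\Dt^l_kG_l .
\]
Expand $A_k$, $A_kA_{k'}^*$, or $A_k^*A_{k'}$ into words. These words have a common base $z\in\N^r$, which satisfies $z\le\bar j+C_2\rho_l\one$ and $z_l\ge b_l$. For each $l'\ne l$, one of the following holds.
\begin{itemize}
\item The flow of $X_{l'}$ occurs in $G_l$. Then $l'>l$ and $z_{l'}\ge\max(b_{l'},\bar i_{l'})$.
\item It does not occur in $G_l$. Then $z_{l'}=\bar j_{l'}+C_2\rho_l$.
\end{itemize}

We check that $z$ is $(\eta/2C_2)$-good. For $l'=l$, and for $l'$ of the second type, take $h=i\wedge i^l$ and $\rho=\rho_l$. For $l'$ of the first type, take $h=i\wedge i^l\wedge i^{l'}$ and $\rho=\rho_{l'}$; here $\rho\ge\rho_l$ by our ordering. In every case $h\in\Lambda$, $\bar h\le z$, and \eqref{EqRoom} gives
\[
z_{l'}-\bar h_{l'}\ge\eta\rho,\qquad|z-\bar h|\le C_2\rho_l+\max(v,\rho)\le2C_2\rho .
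\]

So Lemma \ref{LemWord}(b) applies. The operator $A_k$ is a sum of differences with gap $u$, supplied by $G_l$ in case (i) and by $\Id-G_{l-1}$ in case (ii). If $k^+>k'^+$, then $\Dt^l_k$ has mean zero and supplies the gap $k^+-k'^+$ in the products. Thus
\[
\|A_kA_{k'}^*\|+\|A_k^*A_{k'}\|\lesssim2^{-\epsilon\max(u,\,|k^+-k'^+|)} .
\]
The Cotlar--Stein lemma now gives \eqref{EqMove}.

\emph{Step 2: the remaining factors.} After repeated use of \eqref{EqMove}, we are left with $\sC_lG_l$, where $l\ge0$ and $\rho_1,\dots,\rho_l\le\eta v$. Put $h=i\wedge i^1\wedge\dots\wedge i^l\in\Lambda$, so that $|i-h|\le\eta v$. Expand $H_1\cdots H_l$ into $O(v^r)$ terms.

In case (i), lower the level of $T'$ to $h$. Each term is then a difference with base $h$, roughness $\eta v$, and gap $v/2$, the gap being supplied by $G_l$.

In case (ii), each flow $X_{l'}$ occurs at a level between $\bar h_{l'}$ and $\bar h_{l'}+4\eta v$. Lower these levels to $\bar h_{l'}$. By \eqref{EqCancel}, $T'$ becomes zero when the coordinates of its level in $S$ are set to $\infty$. Changing them one at a time writes each term as a sum of at most $\nu$ differences with base $h$, roughness $4\eta v$, and gap $c_0v$.

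In both cases Lemma \ref{LemWord}(a) gives
\[
\|\sC_lG_l\|\lesssim v^r\,2^{4C_1\eta v-\epsilon_0c_0v/2}.
\]
The exponents $C_1$ and $\epsilon_0$ do not depend on $\eta$ or $\phi$. We first choose $\eta<\epsilon_0c_0/(16C_1)$, then $C_2$, and then the support of $\phi$. This completes the proof.
\end{proof}

\section{The maximal result (Theorem \ref{ThmM})}\label{SecMax}
Let $M_j$ be the $\gamma$ factor of level $j$ with $\kappa=1$, with nonnegative cutoffs, and with a kernel $0\le\sigma\in C_0^\infty(B^N(3a/4))$ equal to $1$ on $B^N(a/2)$. By Section \ref{SecNot}, and after renaming $a$, it suffices to bound $\sup_{j\in\Lambda}|M_jf|$. The case $p=\infty$ is trivial, so by interpolation we may assume $1<p<2$. We take $f$ continuous with compact support.

\begin{lemma}\label{LemHarnack}
There is $C_3$ with the following property. Let $j\in\Lambda$, $s\ge1$, $x\in K_0$, and $t,t'\in B^N(a)$ with $|t-t'|\le2^{-C_3s}$. Put $y=\gamma_{2^{-j}t}(x)$ and $y'=\gamma_{2^{-j}t'}(x)$. If $y\in K_0$, then
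\[
|P_{j+s\one}f(y)|\lesssim\fM f(y').
\]
\end{lemma}
\begin{proof}
By \eqref{EqShift}, Theorem \ref{ThmCC} applies to $Z=2^{-j-s\one}X$ at $y$. The maps $u\mapsto e^{u_qY_q}\cdots e^{u_1Y_1}v$ are submersions, uniformly for small $u$ and $v$. Consider the image under such a map of Lebesgue measure on a small fixed cube. Its density is bounded above. There is also $c>0$ such that the density is bounded below on $B^{n_0}(c)$ whenever $|v|<c$. If $\phi$ has small support, it follows that
\[
|P_{j+s\one}f(y)|\lesssim\int_{B^{n_0}(c)}|f\circ\Phi|\lesssim\fM f(\Phi(v)),\qquad|v|<c .
\]
When $n_0=0$ the integral means $|f(y)|$.

Now use the chart of $2^{-j}X$ at $x$. In it, $\gamma_{2^{-j}t}(x)$ is uniformly Lipschitz in $t$ and the fields span uniformly. So $y$ is joined to $y'$ by a path with velocity $\sum a_k2^{-j\cdot d_k}X_k$, where $|a_k|\lesssim|t-t'|$. If $C_3$ is large, this gives $y'\in B_{\xi'Z}(y)\subseteq\Phi(B^{n_0}(c))$.
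\end{proof}

\begin{prop}\label{PropPoly}
For $1<p\le2$ and $s\ge1$,
\[
\Big\|\sup_{j\in\Lambda}|M_jP_{j+s\one}f|\Big\|_p\lesssim s^C\|f\|_p .
\]
\end{prop}
\begin{proof}
Cover the support of $\sigma$ by nonoverlapping cubes $Q_\alpha\subset B^N(a)$ of diameter $2^{-C_3s}$, increasing $C_3$ if necessary. Let $\sigma_\alpha\ge0$ be a bump adapted to $Q_\alpha$, with integral $1$. Define $M_j^\alpha$ like $M_j$, but with kernel $\sigma_\alpha$ and with cutoffs equal to $1$ near the supports of the cutoffs in $M_j$. It has roughness $s$.

Put $F=(\fM f)^{p/2}$. Raise the inequality of Lemma \ref{LemHarnack} to the power $p/2$ and integrate it against $\sigma_\alpha(t')\,dt'$. This gives
\[
|M_jP_{j+s\one}f|\lesssim\sum_\alpha|Q_\alpha|\,(M_j^\alpha F)^{2/p}.
\]
By Corollary \ref{CorSup} with $g=0$,
\[
\Big\|\sup_j(M_j^\alpha F)^{2/p}\Big\|_p=\Big\|\sup_jM_j^\alpha F\Big\|_2^{2/p}\lesssim s^C\|\fM f\|_p\lesssim s^C\|f\|_p .
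\]
Since $\sum|Q_\alpha|\lesssim1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmM}]
Write
\[
M_j=M_jP_{j+\one}+\sum_{s\ge1}M_j\big(P_{j+(s+1)\one}-P_{j+s\one}\big).
\]
Proposition \ref{PropPoly} handles the first term. The term indexed by $s$ is a sum of $\nu$ symbols with roughness $1$ and gap $s$. By Corollary \ref{CorSup}, its supremum over $j\in\Lambda$ has norm $O(2^{-\epsilon s})$ on $L^2$. By Proposition \ref{PropPoly}, it has norm $O(s^C)$ on $L^{p_0}$ for any $p_0\in(1,p)$. Interpolation gives bounds on $L^p$ that are summable in $s$.
\end{proof}

\section{Proof of Theorem \ref{ThmT}}
The adjoint of $T$ has the same form, with $\gamma_t^{-1}$ in place of $\gamma_t$, and this family satisfies the same hypothesis \cite[Section 12.3]{I}. So we may assume $1<p\le2$.

The map $(f_j)\mapsto(T_jf_j)$ is trivially bounded on $L^p(\ell^p)$. It is bounded on $L^p(\ell^\infty)$ by Theorem \ref{ThmM}. By interpolation it is bounded on $L^p(\ell^2)$.

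Consider sequences indexed by the pairs $(j,k)$ with $k\in\sI_{j,s}$, where $j$ runs over the part of the sum fixed in Section \ref{SecSq}. Define
\[
\mathcal B_sf=(D_kf)_{j,k},\qquad
\mathcal T_{s',s}(f_{j,k})=\Big(\Dt_{j,k'}^*\,T_j\sum_{k\in\sI_{j,s}}\Dt_{j,k}f_{j,k}\Big)_{j,\ k'\in\sI_{j,s'}} .
\]
Insert \eqref{EqRepro} on the right of $T_j$ and its adjoint on the left. This gives
\[
\sum_jT_j=\sum_{s,s'\ge0}\mathcal B_{s'}^*\,\mathcal T_{s',s}\,\mathcal B_s .
\]
By \eqref{EqLP} and \eqref{EqOverlap}, $\mathcal B_s$ maps $L^{p_0}$ to $L^{p_0}(\ell^2)$ with norm $O((1+s)^C)$, for every $1<p_0<\infty$.

Apply \eqref{EqLP} and its dual, one flow at a time, together with the bound for $(T_j)$. This shows that $\mathcal T_{s',s}$ is uniformly bounded on $L^{p_0}(\ell^2)$ for $1<p_0\le2$. It is diagonal in $j$, so by Proposition \ref{PropRow} its norm on $L^2(\ell^2)$ is $O(2^{-\epsilon\max(s,s')})$. Interpolating, we obtain
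\[
\Big\|\sum_jT_j\Big\|_{L^p\to L^p}\lesssim\sum_{s,s'}(1+s)^C(1+s')^C2^{-\epsilon_p\max(s,s')}<\infty
\]
for some $\epsilon_p>0$. Adding the $r!$ parts completes the proof.\qed

\section{Some comments on the set of scales}\label{SecEx}
We finish by showing that $H(\sA)$ alone implies neither theorem. In both examples $N=\nu=3$, $\delta t=(\delta_1t_1,\delta_2t_2,\delta_3t_3)$, and the cutoffs equal $1$ near the origin.

\begin{example}
This is a variant of the classical example $x-t_1t_2$, discussed in the last section of \cite{II}. On $\R$ let
\[
\gamma_t(x)=x-t_3-t_1t_2,\qquad\sA=\{\delta:\delta_3=\delta_1\delta_2\}.
\]
Then $W_\gamma(\delta t)=-(t_3+2t_1t_2)\,\delta_3\partial_x$ for $\delta\in\sA$, so $H(\sA)$ holds.

Let $\vs=\chi\otimes\chi\otimes\chi$, where $\chi$ is smooth with small support, $\int\chi=0$, and $\int t\chi(t)\,dt\ne0$. This function has mean zero in each variable. Apart from the cutoffs, the kernel $K_m=\sum_{j_1+j_2=j_3=m}\vs^{(2^j)}$ gives $m+1$ times convolution with an $L^1$-normalized dilate of a fixed nonzero function. The norm of this operator on $L^2$ is therefore $\gtrsim m$. By the closed graph theorem, some kernel $\sum_m\lambda_mK_m$ with $(\lambda_m)$ bounded gives an operator that is unbounded on $L^2$.
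\end{example}

\begin{example}
Let $\chi\in C_0^\infty((1,2)^2)$ equal $1$ on some square. Let $u_m\le m$ be a sequence that takes every positive integer value infinitely often. For $1\le k\le m^2$, let $z^{m,k}$ run over the grid $m^{-1}\{1,\dots,m\}^2$, and put $j^{m,k}=(A_m+km,\,A_m-km)$, where the integers $A_m$ increase rapidly. Then choose $\tau_m\to0$ rapidly. On $\R^2$ define
\[
\gamma_t(x)=x-(t_3,t_3^2)-\sum_{m,k}2^{-u_m^2}\big(\tau_mz_1^{m,k},\,\tau_m^2z_2^{m,k}\big)\,\chi\big(2^{j^{m,k}+u_m\one}(t_1,t_2)\big),
\]
and let $\sA$ consist of the points $(2^{-j^{m,k}},\tau_m)$.

Consider $\gamma_{\delta t}$, $|t|<1$, at the scale indexed by $(m,k)$. All other terms with first index at most $m$ vanish there. The terms with larger first index are $O(\tau_m^2)$ in every $C^L$ norm, if $\tau_m$ decreases fast enough. This also makes $\gamma$ smooth. Since $2^{-u^2+Lu}$ is bounded in $u$ for each $L$, hypothesis $H(\sA)$ holds, with the coefficients of $t_3$ and $t_3^2$ as generators.

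Given $a$, fix $u$ with $2^{3-u}<a$, and let $m\to\infty$ with $u_m=u$. After the rescaling $x\mapsto(\tau_mx_1,\tau_m^2x_2)$, we have
\[
\sM f(x)\gtrsim\max_k\int_{|t_3|<a/2}\big|f\big(x-(t_3,t_3^2)-2^{-u^2}z^{m,k}\big)\big|\,dt_3 .
\]
Let $f$ be the indicator of the $(2/m)$-neighborhood of $\{-(t,t^2):|t|\le1\}$. Then $\|f\|_p^p\lesssim1/m$, while $\sM f\gtrsim1$ on $[0,2^{-u^2}]^2$. So $\sM$ is unbounded on $L^p$ for every $p<\infty$ and every small $a>0$.
\end{example}

\end{document}
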